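\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\hX}{{\widehat X}}
\newcommand{\hY}{{\widehat Y}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{exs}{Example}

\begin{document}
\title[Scalar SDEs without monotonicity or ellipticity]{Strong approximation of scalar SDEs without monotonicity or ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider strong approximation of stochastic differential equations (SDEs) whose coefficients have derivatives of polynomial growth. The known error rates in this class rest on structural assumptions such as monotonicity, exponential integrability or ellipticity. A seven-dimensional example of M\"uller-Gronbach and Yaroslavtseva shows that a polynomial rate can fail without them.

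We prove that in dimension one moment bounds are enough. Under the usual coercivity condition the Euler-Maruyama scheme and the Milstein scheme, with their output cut off at a growing level, achieve the $L_1$-error rates $1/2$ and $1$ in the supremum norm. The drift need not be one-sided Lipschitz and the diffusion coefficient may vanish anywhere. If the solution is only known to have finite moments, the $L_p$-error rates are at least $1/(2p)-$ and $1/p-$. The rate $1/p$ cannot be improved in general by methods using fixed evaluation sites.

Dimension one is the only dimension with this property. We give an explicit planar SDE without drift, with a bounded, uniformly elliptic diffusion coefficient whose derivatives grow polynomially, for which not even adaptive methods achieve a polynomial rate.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d,m\in\N$ and an $m$-dimensional Brownian motion $W=(W_1,\dots,W_m)$ on a probability space $(\Omega,\F,\PP)$, and let $(\F_t)_{t\ge0}$ be its augmented filtration. We are concerned with the autonomous SDE
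\begin{equation}\label{SDE}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\in[0,1],\\
X_0&=x_0,
\end{aligned}
\end{equation}
with $x_0\in\R^d$ and locally Lipschitz continuous coefficients $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$.

For globally Lipschitz continuous coefficients the Euler-Maruyama scheme has strong order $1/2$, and with one more derivative the Milstein scheme has strong order $1$. Implicit, tamed and truncated schemes retain these orders for many other equations, see e.g.\ \cite{HMS02,HJK12,S16,TZ13,WG13}. These results use three hypotheses: polynomial growth of the derivatives of the coefficients, a coercivity condition that yields moment bounds, and a monotonicity condition of the type
\begin{equation}\label{mono}
2\langle x-y,\mu(x)-\mu(y)\rangle+\|\sigma(x)-\sigma(y)\|^2\le c\|x-y\|^2 .
\end{equation}
In \cite{HJ20} the constant in \eqref{mono} may depend on $x$ and $y$, at the price of exponential moment bounds. For $d=1$ the Yamada-Watanabe technique gives $L_1$-error rates if just the drift satisfies a one-sided Lipschitz condition, see \cite{GR11,NL19}. For uniformly elliptic noise no monotonicity is needed for a bounded drift, see \cite{DGL23}. Without any such structure, localization gives an almost sure rate \cite{G98}. It does not in general give a rate in the mean, because Gronwall's inequality produces the exponential of the local Lipschitz constant.

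This difficulty is real. In every dimension $d\ge2$ there are SDEs with bounded smooth coefficients for which all methods based on finitely many evaluations of $W$ converge arbitrarily slowly, see \cite{GJS17,JMGY16}, and \cite{Y17} for adaptive methods in dimension four. The derivatives in these examples grow extremely fast, which leads to the following question.
\begin{quote}
\emph{Do polynomial growth of the derivatives and moment bounds for the solution guarantee a polynomial strong error rate?}
\end{quote}
The closest earlier work is \cite{MGY18}, see also \cite[Theorem 9]{MGY24}. It gives a counterexample with $d=7$, $m=1$ and $\EE\|X\|_\infty<\infty$ for methods with fixed evaluation sites, while an adaptive method achieves the rate $1$ for the same equation. To our knowledge the question has remained open in lower dimensions, including $d=1$.

We show that the answer is yes for $d=1$ and no for every $d\ge2$. For $d=1$ the monotonicity condition can be dropped with no loss in the $L_1$-error rate, and nothing has to be put in its place (Theorem~\ref{Thm1}). The reason is that the error constant depends only polynomially on the local Lipschitz constant (Theorem~\ref{Thm2}). For $p>1$ the $L_p$-error rate of the Milstein scheme that we obtain is $1/p-$, i.e.\ $1/p-\delta$ for every $\delta>0$, and this loss is unavoidable for fixed evaluation sites (Theorem~\ref{Thm3}). For $d=m=2$ polynomial rates fail even for bounded coefficients, uniformly elliptic noise and adaptive methods (Theorem~\ref{Thm4}). We do not decide the case $2\le d\le 6$ under the extra restriction $m=1$.

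Our approach has parallels with Rauh\"ogger's analysis \cite{R25} of Milstein-type methods for a discontinuous drift, which builds on \cite{LS17}. There a transformation of the state space removes the defect of the drift. The remaining irregularity is controlled by an estimate of the time spent near the exceptional set, where the noise is non-degenerate. Two things are different when the defect is a lack of monotonicity.

First, there is no explicit transformation. We use the resolvent $G_0=(\lambda-\mathcal L)^{-1}F$, where $\mathcal L$ is the generator of \eqref{SDE} and $F$ is increasing. Formally $\mathcal LG_0=\lambda G_0-F$, so the transformed drift is one-sided Lipschitz. Transformations defined through the generator go back to \cite{Z74}, and resolvents are used in \cite{FGP10}, in both cases for non-degenerate noise.

Second, we have no non-degeneracy assumption. We create a substitute by measuring distances near $x$ in units of a weighted sum $\rho(x)$ of $|\mu(x)|$ and $\|\sigma(x)\|$. On this scale either the drift or the noise has size one. An estimate of the time spent in a small interval then bounds the slope of $G_0$ by a polynomial times $1/\rho$. This slope can be huge, but the local errors of both schemes carry a factor $\rho$ that cancels it.

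The lower bounds compare two solutions whose driving Brownian motions agree at the evaluation sites. This is the coupling of noise technique of \cite{MGY23}. The use of the L\'evy area as unobserved information goes back to \cite{CC80}.

Section~\ref{ErrEs} contains the assumptions and the error estimates. They are proved in Section~\ref{Proofs} and illustrated in Section~\ref{Exmpl}.

\section{Error estimates}\label{ErrEs}

We write $\|\cdot\|$ for the Euclidean and the Frobenius norm and $\|\cdot\|_\infty$ for the supremum norm on $[0,1]$. Except in Theorem~\ref{Thm4} we have $d=1$, so that $\sigma=(\sigma_1,\dots,\sigma_m)$ is a row vector.

We treat both schemes together by means of a parameter $\gamma\in\{1/2,1\}$. For $n\in\N$ put $\hX_{n,0}=x_0$ and, for $s\in\N_0/n$ and $t\in(s,s+1/n]$,
\begin{align*}
\hX_{n,t}&=\hX_{n,s}+\mu(\hX_{n,s})(t-s)+\sigma(\hX_{n,s})(W_t-W_s)\\
&\quad+\one_{\{\gamma=1\}}\sum_{j_1,j_2=1}^m(\sigma_{j_2}'\sigma_{j_1})(\hX_{n,s})\int_s^t(W_{j_1,u}-W_{j_1,s})\,dW_{j_2,u}.
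\end{align*}
This is the time-continuous Euler-Maruyama scheme if $\gamma=1/2$ and the time-continuous Milstein scheme if $\gamma=1$. If $\gamma=1/2$ or $m=1$ then $\hX_{n,1}$ is a function of $W_{1/n},\dots,W_{n/n}$. For superlinearly growing coefficients the moments of $\hX_n$ may diverge, so we cut off the output by
\[
\pi_R(x)=\max(-R,\min(x,R)).
\]
The recursion itself is not modified. We use the following conditions.

\begin{itemize}
\item[(A)] $\mu$ and $\sigma$ are locally Lipschitz continuous and there are $K,q\in[1,\infty)$ such that $|\mu|$, $\|\sigma\|$, $|\mu'|$ and $\|\sigma'\|$ are at most $K(1+|x|)^q$ at almost every $x\in\R$. If $\gamma=1$ then, in addition, $\mu'$ and $\sigma'$ exist everywhere and are locally Lipschitz continuous, and $|\mu''|$ and $\|\sigma''\|$ obey the same bound.
\item[(B)] There is $p_0>6q+1$ such that
\[
\sup_{x\in\R}\frac{2x\mu(x)+(p_0-1)\|\sigma(x)\|^2}{1+x^2}<\infty .
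\]
\end{itemize}

Under (A) and (B) equation \eqref{SDE} has a unique strong solution. Our main result is the following.

\begin{Thm}\label{Thm1}
Let $d=1$, assume (A) and (B) and put $R_n=n^{1/(6q)}$. Then there is $c\in(0,\infty)$ such that for all $n\in\N$,
\[
\EE\bigl[\|X-\pi_{R_n}(\hX_n)\|_\infty\bigr]\le \frac{c}{n^\gamma}.
\]
If $\gamma=1/2$ and $\mu$ and $\sigma$ grow at most linearly, the same holds without $\pi_{R_n}$.
\end{Thm}

The next estimate needs no coercivity.

\begin{Thm}\label{Thm2}
Let $d=1$ and $p\in[1,\infty)$. Assume (A) and that the solution of \eqref{SDE} does not explode on $[0,1]$. Then for all $n\in\N$ and $R\ge1$,
\[
\EE\bigl[\|X-\pi_R(\hX_n)\|_\infty^p\bigr]\le c\,\frac{K^6R^{6q+p}}{n^\gamma}+3^p\,\EE\bigl[\|X\|_\infty^p\one_{\{\|X\|_\infty>R/2\}}\bigr],
\]
where $c\in(0,\infty)$ depends only on $m$, $p$ and $q$.
\end{Thm}

Taking $R=n^{\gamma/(6q+p')}$ and using Markov's inequality we obtain the positive answer to the question above.

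\begin{Cor}\label{Cor1}
Let $d=1$, assume (A) and let $\EE\|X\|_\infty^{p'}<\infty$ for some $p'>p\ge1$. Then $\pi_R(\hX_n)$ with this choice of $R$ has an $L_p$-error rate of at least
\[
\frac\gamma p\cdot\frac{p'-p}{p'+6q}
\]
in the supremum norm. If all moments of $\|X\|_\infty$ are finite, every rate below $\gamma/p$ is achieved.
\end{Cor}

\begin{Rem}
Rescaling an equation on $[0,T]$, $T\ge1$, to $[0,1]$ replaces $K$ by $TK$. So the first term in Theorem~\ref{Thm2} is also polynomial in the time horizon.
\end{Rem}

We turn to lower bounds. A \emph{non-adaptive} method with $n$ evaluations has the form $u(W_{t_1},\dots,W_{t_n})$ with fixed sites $t_i$ and measurable $u$. An \emph{adaptive} method chooses each site, the decision to stop and the output as measurable functions of the values observed so far. Its cost is the expected number of evaluations. See \cite{HHMG19} for a formal definition.

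\begin{Rem}\label{HHM}
The following is proved in \cite{HHMG19}, see also \cite[Theorem 3 and Remark 3]{MGY24}. Let $d=m=1$ and let the SDE have a strong solution on $[0,T]$. Assume that on an open interval containing $x_0$ the coefficients are $C^3$ and neither $\sigma$ nor $\mu'\sigma-\mu\sigma'-\frac12\sigma^2\sigma''$ vanishes. Then there is $c>0$ such that every adaptive method of cost at most $n$ approximates $X_T$ with an $L_1$-error of at least $c/n$. Hence the rate $1$ in Theorem~\ref{Thm1} is optimal for all such equations.
\end{Rem}

The dependence on $p$ in Corollary~\ref{Cor1} is optimal for $\gamma=1$.

\begin{Thm}\label{Thm3}
Let $d=m=1$, $x_0=1$, $\mu=0$ and $\sigma(x)=2+\sin(x^3)$. For every $p\in[1,\infty)$ there are $c_1,c_2\in(0,\infty)$ such that for all $n\in\N$ and every non-adaptive method $\hX$ with $n$ evaluations,
\[
\bigl(\EE\bigl[|X_1-\hX|^p\bigr]\bigr)^{1/p}\ge \frac{c_1}{n^{1/p}}\exp\bigl(-c_2\sqrt{\ln n}\bigr).
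\]
\end{Thm}

Finally, no polynomial rate is guaranteed in the plane. Adding constant components extends this to all $d\ge2$.

\begin{Thm}\label{Thm4}
Let $d=m=2$, let $k\ge4$ be an integer, and let $x_0=0$, $\mu=0$ and
\[
\sigma(x)=\begin{pmatrix}3+\cos(x_1^k)+\cos(x_2^k)&-\sin(x_1^k)-\sin(x_2^k)\\ \sin(x_1^k)+\sin(x_2^k)&3+\cos(x_1^k)+\cos(x_2^k)\end{pmatrix}.
\]
There are $c_1,c_2\in(0,\infty)$ such that for all $n\in\N$ and every adaptive method $\hX$ of cost at most $n$,
\[
\EE\bigl[\|X_1-\hX\|\bigr]\ge c_1\exp\bigl(-c_2(\ln n)^{2/(k-1)}\bigr).
\]
\end{Thm}

\section{Proofs}\label{Proofs}

Subsection~\ref{nota} introduces local scales of time and space. The transformation is constructed in Subsection~\ref{trans}. In Subsection~\ref{local} we estimate the error of the schemes on one local time scale and add up these errors. The four theorems are proved in the remaining subsections.

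\subsection{Notation and local scales}\label{nota}

We write $X^x$ and $\hX^x_n$ for the solution and the scheme on $[0,\infty)$ with initial value $x$, and $\mathcal L\varphi=\mu\varphi'+\frac12\|\sigma\|^2\varphi''$. The letter $c$ stands for positive constants that may change from line to line.

In Subsections~\ref{nota} to \ref{local} we assume (A), put $r=2q+1$ and impose the following moment condition, which will be verified later in two situations.
\begin{itemize}
\item[(M)] No $X^x$ explodes, and there are $\lambda,b\in[1,\infty)$ such that for all $x\in\R$ and $t\ge0$,
\[
\EE\Bigl[\sup_{s\le t}|X^x_s|^{2r}\Bigr]\le\lambda e^{\lambda t}(b+|x|)^{2r}.
\]
\end{itemize}
In these three subsections $c$ depends only on $m$, $q$ and $\lambda$. Put
\[
\ell(x)=K^2(3+|x|)^{2q},\qquad \rho(x)=\frac{|\mu(x)|}{\ell(x)}+\frac{\|\sigma(x)\|}{\sqrt{\ell(x)}},\qquad w(x)=K^2(b+|x|)^r.
\]
On $[x-2,x+2]$ all functions listed in (A) are bounded by $\sqrt{\ell(x)}\le\ell(x)$ almost everywhere. In particular $\rho\le2$. Near $x$ we will use $1/\ell(x)$ as the unit of time and $\rho(x)$ as the unit of length. Let
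\[
I(x)=[x-\rho(x)/40,\;x+\rho(x)/40].
\]

\subsection{The transformation}\label{trans}

We begin with the estimate that replaces non-degeneracy. Of two close points, one quickly reaches the other with high probability.

\begin{Lem}\label{exit}
Let $\rho(x)>0$ and let $y,z\in I(x)$ be distinct with $\mu(x)(z-y)\ge0$. Let $J$ be the closed interval of length $\rho(x)/20$ that contains $y$ and has $z$ as an endpoint, and let $\tau$ be the first time at which $X^y$ is at an endpoint of $J$. Then
\[
\EE[\tau]+\PP(X^y_\tau\ne z)\le25\,\frac{|z-y|}{\rho(x)}.
\]
\end{Lem}

\begin{proof}
By symmetry let $y<z$ and $\mu(x)\ge0$. Write $\rho=\rho(x)$, $\ell=\ell(x)$ and
\[
\alpha=\frac{\mu(x)}{\ell\rho},\qquad\beta=\frac{\|\sigma(x)\|}{\sqrt\ell\rho}.
\]
Then $\alpha,\beta\ge0$ and $\alpha+\beta=1$, so $\alpha+\beta^2\ge3/4$. Every $v\in J$ satisfies $|v-x|\le\rho/10$, and therefore
\[
\frac{\mu(v)}{\ell\rho}\ge\alpha-\frac1{10},\qquad\frac{\|\sigma(v)\|^2}{\ell\rho^2}\ge\beta^2-\frac2{10}.
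\]
Put $u(v)=(z-v)/\rho\in[0,1/20]$ and $\varphi=u-u^2\ge0$. Since $9/10\le1-2u\le1$, we have on $J$
\[
-\frac{\mathcal L\varphi}{\ell}=\frac{\mu}{\ell\rho}(1-2u)+\frac{\|\sigma\|^2}{\ell\rho^2}\ge\alpha+\beta^2-\frac4{10}\ge\frac13 .
\]
Apply It\^o's formula up to $\tau\wedge t$ and let $t\to\infty$. This shows that $\tau$ is finite and
\[
\frac\ell3\,\EE[\tau]+\EE[\varphi(X^y_\tau)]\le\varphi(y)\le\frac{z-y}\rho .
\]
It remains to note that $\ell\ge1$ and that $\varphi\ge1/22$ at the left endpoint of $J$.
\end{proof}

Define
\[
F(x)=\int_0^x\ell(v)\,dv,\qquad G_0(x)=\int_0^\infty e^{-\lambda t}\,\EE[F(X^x_t)]\,dt,\qquad G(x)=x+G_0(x).
\]

\begin{Prop}\label{Gprop}
The function $G$ has the following properties.
\begin{itemize}
\item[(i)] $G$ is well defined and increasing, and $|F|+|G_0|+|G|\le cw$.
\item[(ii)] For all $y,z\in\R$ we have $\EE\|X^y-X^z\|_\infty\le c\,|G(y)-G(z)|$.
\item[(iii)] If $\rho(x)>0$ and $y,z\in I(x)$ then $|G(y)-G(z)|\le c\,w(x)|y-z|/\rho(x)$.
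\end{itemize}
\end{Prop}

\begin{proof}
Clearly $|F|\le cw$, so (M) gives $\EE|F(X^x_t)|\le ce^{\lambda t/2}w(x)$. This proves the bounds in (i). By pathwise uniqueness two solutions stay together once they meet. Hence $y\le z$ implies $X^y\le X^z$ almost surely, and $G_0$ is non-decreasing.

For (ii) let $y<z$ and put $D=X^z-X^y\ge0$ and $\Phi=F(X^z)-F(X^y)\ge0$. Since $|\mu'|\le\ell$ and $\|\sigma'\|^2\le\ell$, we have
\[
|\mu(X^z)-\mu(X^y)|\le\Phi,\qquad\|\sigma(X^z)-\sigma(X^y)\|^2\le D\Phi,
\]
the latter by the Cauchy-Schwarz inequality. For $N>z-y$ let $D^*$ be the supremum over $[0,1]$ of $D$ stopped when it reaches $N$. The Burkholder-Davis-Gundy inequality yields
\begin{align*}
\EE[D^*]&\le z-y+\EE\int_0^1\Phi_t\,dt+c\,\EE\Bigl[\Bigl(D^*\int_0^1\Phi_t\,dt\Bigr)^{1/2}\Bigr]\\
&\le z-y+\frac12\EE[D^*]+c\,\EE\int_0^1\Phi_t\,dt.
\end{align*}
Because $\Phi\ge0$, we have $\EE\int_0^1\Phi_t\,dt\le e^\lambda(G_0(z)-G_0(y))$. Rearranging and letting $N\to\infty$ gives (ii).

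For (iii) label the two points so that $\mu(x)(z-y)\ge0$, and take $J$ and $\tau$ from Lemma~\ref{exit}. By the strong Markov property,
\[
G_0(y)=\EE\Bigl[\int_0^\tau e^{-\lambda t}F(X^y_t)\,dt+e^{-\lambda\tau}G_0(X^y_\tau)\Bigr].
\]
On $J$ we have $|F|+|G_0|\le cw(x)$. Using $1-e^{-\lambda\tau}\le\lambda\tau$ we conclude that
\[
|G_0(y)-G_0(z)|\le cw(x)\bigl(\EE[\tau]+\PP(X^y_\tau\neq z)\bigr).
\]
Now (iii) follows from Lemma~\ref{exit} together with $\rho\le2$ and $w\ge1$.
\end{proof}

\subsection{Local error estimates and exit times of the schemes}\label{local}

The next lemma is classical, see \cite[Chapter 10]{KP92}. We recall the argument because the uniformity of the constant matters. Here $\underline t$ is the largest grid point not exceeding $t$.

\begin{Lem}\label{classical}
Let $\bar\mu\colon\R\to\R$ and $\bar\sigma\colon\R\to\R^{1\times m}$ be bounded by $C$ and $C$-Lipschitz, with $C$-Lipschitz derivatives if $\gamma=1$. Let $Y$ be the corresponding solution with $Y_0=0$ and let $\hY$ be the scheme with step size $h\in(0,1]$. For every $p\ge2$ there is $c_p$, depending only on $p$, $C$ and $m$, such that for $t\le2$,
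\begin{gather*}
\EE\sup_{s\le t}|\hY_s|^p\le c_pt^{p/2},\qquad \EE\sup_{s\le2}|\hY_s-\hY_{\underline s}|^p\le c_ph^{p/2-1},\\
\EE\sup_{s\le2}|Y_s-\hY_s|^p\le c_ph^{\gamma p}.
\end{gather*}
\end{Lem}

\begin{proof}
$\hY$ is an It\^o process with bounded drift whose diffusion coefficient $\widehat\sigma_s$ has bounded moments. This gives the first two estimates, the second by summing over the steps. By Gronwall's inequality the third follows if
\[
\bar\sigma(\hY_s)-\widehat\sigma_s\qquad\text{and}\qquad\sup_{t\le2}\Bigl|\int_0^t\bigl(\bar\mu(\hY_s)-\bar\mu(\hY_{\underline s})\bigr)ds\Bigr|
\]
are $O(h^\gamma)$ in $L_p$, uniformly in $s$. This is immediate for $\gamma=1/2$. For $\gamma=1$ Taylor's formula gives the bound for the first expression. It also shows that the integrand in the second equals $(\bar\mu'\bar\sigma)(\hY_{\underline s})(W_s-W_{\underline s})$ up to $O(h)$ in $L_p$. At the grid points the integral of this term is a martingale with increments $O(h^{3/2})$, so its maximum is $O(h)$. Its largest oscillation within a step is $O(h^{3/2-1/p})=O(h)$.
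\end{proof}

For $x\in\R$ let $\theta^x$ be the first positive grid point $t\in\N/n$ such that
\[
t\ge1/\ell(x)\qquad\text{or}\qquad\sup_{s\le t}|\hX^x_{n,s}-x|>\rho(x)/80 .
\]

\begin{Lem}\label{block}
If $\ell(x)\le n$ then $\theta=\theta^x$ satisfies $\theta\le2/\ell(x)$ and $1\le c\,\ell(x)\EE[\theta]$, and
\[
\EE\Bigl[\sup_{t\le\theta}|X^x_t-\hX^x_{n,t}|+|G(X^x_\theta)-G(\hX^x_{n,\theta})|\Bigr]\le c\,w(x)\Bigl(\frac{\ell(x)}n\Bigr)^\gamma .
\]
\end{Lem}

\begin{proof}
Write $\ell=\ell(x)$, $\rho=\rho(x)$ and $h=\ell/n\le1$. Clearly $\ell\theta\le1+h\le2$. If $\rho=0$ then both processes are constant and $\ell\theta\ge1$, so there is nothing to prove.

Let $\rho>0$. Fix a smooth function $\chi$ with support in $[-1,1]$ and $\chi=1$ on $[-1/2,1/2]$, and put
\[
\bar\mu(u)=\chi(u)\frac{\mu(x+\rho u)}{\ell\rho},\qquad\bar\sigma(u)=\chi(u)\frac{\sigma(x+\rho u)}{\sqrt\ell\rho}.
\]
The two fractions have norm at most $1$ at $u=0$. On $[-1,1]$ they are $1$-Lipschitz, with $2$-Lipschitz derivatives if $\gamma=1$. Thus Lemma~\ref{classical} applies with an absolute constant $C$. Let $Y$ and $\hY$ be driven by the Brownian motion $(\sqrt\ell\,W_{t/\ell})_{t\ge0}$.

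Both schemes commute with affine changes of space and linear changes of time. Up to time $\theta$ the scheme $\hX^x_n$ evaluates the coefficients only within distance $\rho/80$ of $x$. Hence
\[
\hX^x_{n,t}=x+\rho\hY_{\ell t},\qquad t\le\theta .
\]
Likewise $X^x_t=x+\rho Y_{\ell t}$ until $|Y_{\ell t}|$ reaches $1/2$. By the first estimate of Lemma~\ref{classical} there is $s_0\in(0,1)$, depending only on $m$, such that $\sup_{s\le s_0}|\hY_s|\le1/80$ with probability at least $1/2$. So $\EE[\ell\theta]\ge s_0/2$.

Let $E$ be the event that $|Y_s-\hY_s|\le1/160$ and $|\hY_s-\hY_{\underline s}|\le1/160$ for all $s\le2$. Lemma~\ref{classical} with $p=6$ gives $\PP(E^c)\le ch^2$. On $E$ both $|Y|$ and $|\hY|$ are at most $1/40$ on $[0,\ell\theta]$, so $X^x$ and $\hX^x_n$ stay in $I(x)$ up to time $\theta$. By Proposition~\ref{Gprop}(iii) the random variable to be estimated is then at most $cw(x)\sup_{s\le2}|Y_s-\hY_s|$, whose mean is at most $cw(x)h^\gamma$.

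By Proposition~\ref{Gprop}(i), (M) and Lemma~\ref{classical} the same random variable has $L_2$-norm at most $cw(x)$. So $E^c$ contributes at most $cw(x)h$ by the Cauchy-Schwarz inequality.
\end{proof}

For $R\ge1$ let
\[
\zeta=\inf\{t\in\N_0/n\colon|\hX_{n,t}|>R\},\qquad M_n=\max\{|\hX_{n,t}|\colon t\in\N_0/n,\ t<1\wedge\zeta\},
\]
with $\max\emptyset=0$. Note that $M_n\le R$. We now use the classical telescoping argument for one-step methods, with the random blocks of Lemma~\ref{block} in place of single steps.

\begin{Prop}\label{global}
If $\ell(R)\le n$ then
\[
\EE\Bigl[\sup_{t\le1\wedge\zeta}|X_t-\hX_{n,t}|\Bigr]\le\frac{cK^6}{n^\gamma}\,\EE\bigl[(b+M_n)^{6q+1}\bigr].
\]
\end{Prop}

\begin{proof}
Put $\theta_0=0$ and $\xi_j=\hX_{n,\theta_j}$. Let $\theta_{j+1}-\theta_j$ be the time $\theta^x$ for $x=\xi_j$ and the Brownian motion $W_{\theta_j+\cdot}-W_{\theta_j}$. The $\theta_j$ are strictly increasing stopping times with values in the grid. Let $\nu=\min\{j\colon\theta_j\ge1\wedge\zeta\}\le n$. The event $\{j<\nu\}$ belongs to $\F_{\theta_j}$, and on it $|\xi_j|\le M_n$ and $\ell(\xi_j)\le n$. In particular $\theta_\nu\le3$.

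Let $Z^j$ be the process that equals $\hX_n$ on $[0,\theta_j]$ and solves the SDE afterwards. Then $Z^0=X$, and $Z^\nu=\hX_n$ on $[0,1\wedge\zeta]$. Hence
\[
\sup_{t\le1\wedge\zeta}|X_t-\hX_{n,t}|\le\sum_{j<\nu}\|Z^{j+1}-Z^j\|_\infty .
\]
The processes $Z^j$ and $Z^{j+1}$ agree up to $\theta_j$. On $[\theta_j,\theta_{j+1}]$ they are the solution and the scheme started at $\xi_j$. After $\theta_{j+1}$ both solve the SDE. We condition first on $\F_{\theta_{j+1}}$ and use Proposition~\ref{Gprop}(ii), and then on $\F_{\theta_j}$ and use Lemma~\ref{block}. On $\{j<\nu\}$ this gives
\begin{align*}
\EE\bigl[\|Z^{j+1}-Z^j\|_\infty\,\big|\,\F_{\theta_j}\bigr]&\le cn^{-\gamma}w(\xi_j)\ell(\xi_j)^\gamma\\
&\le cn^{-\gamma}\,\EE\bigl[w(\xi_j)\ell(\xi_j)^2(\theta_{j+1}-\theta_j)\,\big|\,\F_{\theta_j}\bigr].
\end{align*}
Take expectations, sum over $j$, and use $w(\xi_j)\ell(\xi_j)^2\le cK^6(b+M_n)^{6q+1}$ and $\theta_\nu\le3$.
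\end{proof}

\subsection{Proof of Theorem~\ref{Thm1}}

We first record an elementary bound. Put $\Delta=\sup_{t\le1\wedge\zeta}|X_t-\hX_{n,t}|$. Then
\begin{equation}\label{cut}
\|X-\pi_R(\hX_n)\|_\infty\le\begin{cases}\min(3\Delta,\,3R/2),&\text{if }\|X\|_\infty\le R/2,\\ 3\|X\|_\infty,&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if $\|X\|_\infty\le R/2$ and $\Delta\le R/2$ then $|\hX_n|\le R$ on $[0,1\wedge\zeta]$. So $\zeta>1$ and the left hand side equals $\Delta$. The other cases follow from $|\pi_R|\le R$.

From now on $c$ may depend on the equation. Let $V(x)=(1+x^2)^{p_0/2}$. By (B) we have $\mathcal LV\le cV$. Hence no $X^x$ explodes, $e^{-ct}V(X^x_t)$ is a supermartingale, and
\begin{equation}\label{tail}
\PP\Bigl(\sup_{s\le t}|X^x_s|\ge a\Bigr)\le e^{ct}V(x)\,a^{-p_0},\qquad a>0 .
\end{equation}
Since $p_0>6q+1>2r$, this implies (M) with $b=1$.

Next we bound $M_n$ for $R=R_n$. Let $|x|\le R_n$ and $\xi=\hX^x_{n,1/n}-x$. The coefficients that appear in the scheme satisfy $|\mu(x)|,\|\sigma(x)\|\le cn^{1/6}$ and, if $\gamma=1$, $\|\sigma'(x)\|\le cn^{1/6}$. Therefore
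\[
\EE[\xi]=\frac{\mu(x)}n,\qquad\Bigl|\EE[\xi^2]-\frac{\|\sigma(x)\|^2}n\Bigr|\le\frac cn,\qquad\EE\bigl[|\xi|^3+|\xi|^{p_0}\bigr]\le\frac cn .
\]
We have $|V''|\le cV$ and $|V'''(x+u)|\le cV(x)(1+|u|)^{p_0-3}$. Taylor's formula thus yields
\[
\EE[V(x+\xi)]\le V(x)+\frac{\mathcal LV(x)}n+\frac cnV(x)\le\Bigl(1+\frac cn\Bigr)V(x).
\]
So $(1+c/n)^{-i}V(\hX_{n,(i/n)\wedge\zeta})$, $i\in\N_0$, is a supermartingale, and $\PP(M_n\ge a)\le ca^{-p_0}$. Consequently $\sup_n\EE[M_n^{6q+1}]<\infty$.

For large $n$ we have $\ell(R_n)\le cn^{1/3}\le n$, and Proposition~\ref{global} gives $\EE[\Delta]\le cn^{-\gamma}$. By \eqref{tail},
\[
\EE\bigl[\|X\|_\infty\one_{\{\|X\|_\infty>R_n/2\}}\bigr]\le cR_n^{1-p_0}\le c/n .
\]
Now \eqref{cut} proves the first claim for large $n$. For each of the remaining $n$ the error is finite.

For coefficients of linear growth all moments of the supremum of the Euler-Maruyama scheme are bounded in $n$. So
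\[
\EE\|\hX_n-\pi_{R_n}(\hX_n)\|_\infty\le R_n^{-6q}\,\EE\|\hX_n\|_\infty^{6q+1}\le c/n,
\]
which gives the second claim. \qed

\subsection{Proof of Theorem~\ref{Thm2}}

Multiply $\mu$ and $\sigma$ by a smooth function with values in $[0,1]$ that equals $1$ on $[-R,R]$, vanishes outside $(-R-1,R+1)$, and has first and second derivatives bounded by an absolute constant. The new coefficients satisfy (A) with $cK$ in place of $K$. Their solutions either stay in $[-R-1,R+1]$ or are constant, so (M) holds with $\lambda=1$ and $b=2R$. The new scheme coincides with $\hX_n$ up to time $\zeta$. On $\{\|X\|_\infty\le R/2\}$ the new solution coincides with $X$.

If $\ell(R)\le n$ for the new coefficients, Proposition~\ref{global} and $M_n\le R$ give
\[
\EE\bigl[\min(\Delta,R)\one_{\{\|X\|_\infty\le R/2\}}\bigr]\le cK^6R^{6q+1}n^{-\gamma},
\]
where $c$ depends only on $m$ and $q$. Otherwise $n\le cK^2R^{2q}$ and this estimate is trivial. The theorem follows from \eqref{cut} and $\min(\Delta,R)^p\le R^{p-1}\min(\Delta,R)$. \qed

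\subsection{Proof of Theorem~\ref{Thm3}}

In both lower bounds the solution travels to a distant region in which small differences are amplified. The next lemma bounds the probability of getting there.

\begin{Lem}\label{travel}
Let $dZ=\alpha\,dt+\beta\,dB$ be an It\^o process in $\R^j$ driven by a $j$-dimensional Brownian motion $B$, with $\|\alpha\|,\|\beta\|,\|\beta^{-1}\|\le C$. Then for $t\in[1/4,1]$ and $v\in\R^j$,
\[
\PP(\|Z_t-Z_0-v\|\le4C)\ge\tfrac12\exp(-4C^2\|v\|^2).
\]
\end{Lem}

\begin{proof}
Use Girsanov's theorem to give $B$ the drift $\beta^{-1}v/t$ on $[0,t]$. Under the new measure $Z_t-Z_0-v$ has second moment at most $4C^2$, so the event has probability at least $3/4$. The density has second moment at most $\exp(4C^2\|v\|^2)$ under $\PP$. Apply the Cauchy-Schwarz inequality.
\end{proof}

Minimal errors are non-increasing in $n$, so in this subsection and the next we may assume that $n$ is large. Let $\mu=0$, $\sigma(x)=2+\sin(x^3)$ and $L=\ln n$.

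\begin{Lem}\label{ampl}
Let $p\ge1$. There is $c$ such that for large $n$ and all $x,y$ with $|x|\le L$ and $|y-x|\ge n^{-2}$,
\[
\EE\bigl[|X^y_{1/2}-X^x_{1/2}|^p\bigr]\ge|y-x|\,e^{-c\sqrt L}.
\]
\end{Lem}

\begin{proof}
Write $X=X^x$, $D=X^y-X^x$ and $\eta=L^{-4}$. The process $D$ is a martingale, so Jensen's inequality settles the case $|D_0|\ge\eta$. Let $|D_0|<\eta$ and
\[
\tau=\tfrac12\wedge\inf\{t\colon|D_t|=\eta\text{ or }|X_t|=18L\}.
\]
We have $dD=gD\,dW$ with $g=\int_0^1\sigma'(X+uD)\,du$. Up to time $\tau$ we have $|g-\sigma'(X)|\le cL^4\eta=c$. Define $d\QQ=(D_\tau/D_0)\,d\PP$. Then
\[
\EE|D_{1/2}|^p\ge\EE|D_\tau|^p\ge\eta^{p-1}|D_0|\,\QQ(|D_\tau|=\eta),
\]
so it suffices to show that $\QQ(|D_\tau|=\eta)\ge e^{-c\sqrt L}$.

Under $\QQ$ the process $B_t=W_t-\int_0^{t\wedge\tau}g_s\,ds$ is a Brownian motion. Put $S(v)=\int_0^v\sigma(u)^{-2}du$ and
\[
Z_t=S(x)+\int_0^t\frac{dB_s}{\sigma(X_s)}+\int_0^{t\wedge\tau}\frac{g_s-\sigma'(X_s)}{\sigma(X_s)}\,ds .
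\]
By It\^o's formula $Z=S(X)$ on $[0,\tau]$, and hence $|Z|\le|X|\le9|Z|$ there. The coefficients of $Z$ are bounded uniformly in $n$ and $|Z_0|\le L$. So for large $n$,
\begin{equation}\label{small}
\QQ(|X_\tau|=18L)\le\frac1n,\qquad\QQ(|D_{\tau\wedge1/4}|<n^{-3})\le\frac{n^{-3}}{|D_0|}\le\frac1n,
\end{equation}
the first by the exponential martingale inequality. Let $R=C_0L^{1/4}$ with a constant $C_0\ge1$ to be chosen. By Lemma~\ref{travel} the event $A=\{|Z_{1/4}|\ge R+1\}$ satisfies $\QQ(A)\ge e^{-cR^2}$.

We now work under $\QQ$ conditionally on $\F_{1/4}$, on the event $A\cap\{\tau>1/4,\ |D_{1/4}|\ge n^{-3}\}$. Let $\tau'=\tau\wedge\inf\{t\ge1/4\colon|Z_t-Z_{1/4}|=1\}$ and let $T$ be the conditional mean of $\tau'-1/4$. Since $d\ln|D|=g\,dB+\frac12g^2dt$, the conditional mean of $\int_{1/4}^{\tau'}g^2dt$ is at most $6L$.

On $[1/4,\tau']$ we have $|X|\ge R$ and $dX=\sigma\,dB+\sigma g\,dt$. There the drift of $\cos^2(X^3)$ is
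\[
9X^4\sigma^2-2\sigma^2(\sigma')^2-\sin(2X^3)(3X^2\sigma g+3X\sigma^2)\ge9R^4-c(1+g^2),
\]
where $\sigma$ and $\sigma'$ are evaluated at $X$ and we used $3X^2|\sin(2X^3)|\le2|\sigma'(X)|$. Consequently $R^4T\le cL$, that is, $T\le cC_0^{-4}$ with $c$ independent of $C_0$.

The conditional probability that $\tau'=1/2$ or $|Z_{\tau'}-Z_{1/4}|=1$ is at most $cT$. This is at most $1/2$ if $C_0$ is large. Outside that event $\tau<1/2$. Together with \eqref{small} we obtain
\[
\QQ(|D_\tau|=\eta)\ge\tfrac12\bigl(\QQ(A)-1/n\bigr)-1/n\ge e^{-c\sqrt L}.\qedhere
\]
\end{proof}

Now let $\hX=u(W_{t_1},\dots,W_{t_n})$ and let $\mathcal G$ be generated by $W_{1/2}$ and the $W_{t_i}$ with $t_i<1/2$. On an extended probability space let $\widetilde W$ be, on $[0,1/2]$, a conditionally independent copy of $W$ given $\mathcal G$, chosen independently of the later increments of $W$. Put $\widetilde W=W$ on $[1/2,1]$. Then $\widetilde W$ is a Brownian motion that agrees with $W$ at all $t_i$. Let $\widetilde X$ be the solution driven by $\widetilde W$ and $D=\widetilde X-X$. The pairs $(X_1,\hX)$ and $(\widetilde X_1,\hX)$ have the same law, so
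\[
\EE|D_1|^p\le2^p\,\EE|X_1-\hX|^p .
\]
Since $\sigma''(1)\ne0$, Jensen's inequality and Remark~\ref{HHM} give
\[
\EE|D_{1/2}|\ge\EE\bigl|X_{1/2}-\EE[X_{1/2}\mid\mathcal G]\bigr|\ge c/n .
\]
The event $\{|D_{1/2}|<n^{-2}\}$ contributes $o(1/n)$ to the left hand side. So does $\{|X_{1/2}|>L\}$, because $X_{1/2}$ has Gaussian tails and $D_{1/2}$ is bounded in $L_2$. Conditioning at time $1/2$ and using Lemma~\ref{ampl} off these two events, we get $\EE|D_1|^p\ge n^{-1}e^{-c\sqrt L}$. \qed

\subsection{Proof of Theorem~\ref{Thm4}}

Identify $\R^2$ with $\mathbb C$. The equation reads $dX=f(X)\,dW$ with
\[
f(x)=3+e^{ix_1^k}+e^{ix_2^k},\qquad1\le|f|\le5 .
\]
We write $f'(x)[v]=v_1\partial_1f(x)+v_2\partial_2f(x)$. Put
\[
\delta=\frac1{4n^3},\qquad L=\ln(1/\delta),\qquad\Lambda=C_0L,\qquad R=\Lambda^{1/(k-1)},\qquad z=(2R,R).
\]
The constant $C_0\ge1$ is chosen in Step 3, and the constants $c$ do not depend on it. For large $n$ and $|x-z|\le35$,
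\begin{equation}\label{fbounds}
\begin{gathered}
kx_2^{k-1}\ge\Lambda,\qquad kx_1^{k-1}-kx_2^{k-1}\ge\Lambda,\\
\|f'(x)\|\le c\Lambda,\qquad\|f''(x)\|\le c\Lambda^2 .
\end{gathered}
\end{equation}

\emph{Step 1: an unobserved interval.} Divide $[1/4,1/2]$ into $n^3$ intervals of length $\delta$. The cost is at most $n$, so one of them, say $[t_0,t_1]$, contains an evaluation site in its interior with probability at most $n^{-2}$. Put
\[
\widetilde W_t=W_{t_0}+W_{t_1}-W_{t_0+t_1-t}\quad\text{for }t\in[t_0,t_1],\qquad\widetilde W_t=W_t\quad\text{otherwise}.
\]
This is a Brownian motion. Let $\widetilde X$ be the solution driven by it and $D=X-\widetilde X$. If no site lies in $(t_0,t_1)$, the method makes the same observations on $\widetilde W$ as on $W$ and returns the same value. Since $\EE|D_1|^2\le c$, it follows that
\begin{equation}\label{coupl}
2\,\EE|X_1-\hX|\ge\EE|D_1|-c/n .
\end{equation}

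\emph{Step 2: a small difference.} By Lemma~\ref{travel} with $C=8$,
\[
\PP(|X_{t_0}-z|\le32)\ge\tfrac12e^{-cR^2}.
\]
Condition on $\F_{t_0}$ and let $x=X_{t_0}=\widetilde X_{t_0}$ lie in this ball. The difference between $X_{t_1}$ and one Milstein step from $x$ is
\[
\int_{t_0}^{t_1}\bigl(f(X_s)-f(x)-f'(x)[f(x)(W_s-W_{t_0})]\bigr)\,dW_s .
\]
Its $L_2$-norm is at most $c\Lambda^2\delta^{3/2}$. This follows from Taylor's formula, since $f$ is bounded and its derivatives of order $j=1,2$ at $v$ are at most $c(1+|v|)^{j(k-1)}$. The same holds for $\widetilde X$.

Let $J_{j_1j_2}$ be the iterated It\^o integrals of $W$ over $[t_0,t_1]$. Passing to $\widetilde W$ preserves the increment, $J_{11}$ and $J_{22}$. It interchanges $J_{12}$ and $J_{21}$, as one sees from Riemann sums. The columns of $\sigma$ are $f$ and $if$. Hence
\[
D_{t_1}=\kappa(x)(J_{12}-J_{21})+\mathcal R,\qquad\kappa=if'[f]-f'[if]=i\bar f\,(\partial_1f+i\partial_2f),
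\]
where $\mathcal R$ has $L_2$-norm at most $c\Lambda^2\delta^{3/2}=o(\delta)$. By \eqref{fbounds} we have $|\kappa(x)|\ge\Lambda$. The law of $(J_{12}-J_{21})/\delta$ does not depend on $n$, and it has a density by L\'evy's area formula. So the conditional probability that $|D_{t_1}|\ge\delta$ and $|X_{t_1}-x|\le1$ tends to $1$, uniformly in $x$. For large $n$ the event
\[
A=\{|X_{t_1}-z|\le33,\ |D_{t_1}|\ge\delta\}\in\F_{t_1}
\]
therefore satisfies $\PP(A)\ge\frac14e^{-cR^2}$.

\emph{Step 3: amplification.} Put $\eta=\Lambda^{-2}$. We claim that
\begin{equation}\label{claim}
\EE\bigl[|D_1|\,\big|\,\F_{t_1}\bigr]\ge\eta/4\quad\text{on }A .
\end{equation}
Until \eqref{claim} is proved, all means and probabilities are conditional on $\F_{t_1}$. After $t_1$ both solutions are driven by $W$, so $D$ is a martingale on $[t_1,1]$. We may thus assume $|D_{t_1}|<\eta$. Let
\[
\tau=1\wedge\inf\{t\ge t_1\colon|D_t|\notin(\delta^2,\eta)\text{ or }|X_t-X_{t_1}|=1\},\qquad T=\EE[\tau-t_1]\le1.
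\]
On $[t_1,\tau]$ we have $dD=gD\,dW$ with the complex quotient $g=(f(X)-f(\widetilde X))/D$. Since $\ln|\cdot|$ is harmonic, $\ln|D|$ is a martingale there, with quadratic variation $\int|g|^2dt$. It takes values in $[-2L,0]$ and starts at or above $-L$. Therefore
\begin{equation}\label{logD}
\PP(|D_\tau|=\delta^2)\le\frac12,\qquad\EE\int_{t_1}^\tau|g_t|^2dt\le4L^2 .
\end{equation}

Let $\Theta(x)=x_1^k-x_2^k$. For $|x-z|\le35$ and $a_j=kx_j^{k-1}v_j$ we have
\[
|f'(x)[v]|^2=a_1^2+a_2^2+2a_1a_2\cos\Theta(x)\ge\tfrac12\Lambda^2|v|^2\sin^2\Theta(x).
\]
On $[t_1,\tau]$ we also have $|f(X)-f(\widetilde X)-f'(X)[D]|\le c\Lambda^2|D|^2\le c|D|$. Writing $\Theta_t=\Theta(X_t)$ we obtain
\begin{equation}\label{glow}
\Lambda^2\sin^2\Theta_t\le4|g_t|^2+c .
\end{equation}
On this interval the drift of $\Theta_t$ is bounded by $c\Lambda$, and $\Lambda^2\le d\langle\Theta\rangle_t/dt\le c\Lambda^2$. It\^o's formula for $\sin^2\Theta_t$ gives
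\[
\EE\int_{t_1}^\tau(1-2\sin^2\Theta_t)\,d\langle\Theta\rangle_t\le1+c\Lambda .
\]
With \eqref{logD} and \eqref{glow} this yields $\Lambda^2T\le c(\Lambda+L^2)$. Choose $C_0$ so large that $T\le1/208$ for large $n$. Then
\[
\PP(\tau=1)+\PP(|X_\tau-X_{t_1}|=1)\le2T+50T\le\tfrac14 .
\]
By \eqref{logD} it follows that $\PP(|D_\tau|=\eta)\ge1/4$. Since $\EE|D_1|\ge\EE|D_\tau|$, this proves \eqref{claim}.

Combining \eqref{coupl}, Step 2 and \eqref{claim} we arrive at
\[
2\,\EE|X_1-\hX|\ge\frac{e^{-cR^2}}{16\Lambda^2}-\frac cn,\qquad R^2=\bigl(C_0\ln(4n^3)\bigr)^{2/(k-1)} .
\]
As $2/(k-1)<1$, the first term dominates for large $n$, and the theorem follows. \qed

\section{Examples}\label{Exmpl}

In both examples $d=m=1$.

\begin{exs}
Let $\mu(x)=\cos(2x^4)$ and $\sigma(x)=\sin(x^4)$. The drift is not one-sided Lipschitz and $\sigma$ has infinitely many zeros. The Lipschitz constants on $[-R,R]$ are of order $R^3$, so Gronwall's inequality and the Gaussian tail bound for $X$ give no polynomial rate. Conditions (A) and (B) hold for both values of $\gamma$. By Theorem~\ref{Thm1} the unmodified Euler-Maruyama scheme has $L_1$-error rate at least $1/2$ and the cut-off Milstein scheme has $L_1$-error rate at least $1$.

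The function $\mu'\sigma-\mu\sigma'-\frac12\sigma^2\sigma''$ is analytic and equals $-4x^3+O(x^4)$ near zero. So Remark~\ref{HHM} applies for all but countably many $x_0$, and for these the minimal $L_1$-error for $X_1$ is of exact order $1/n$.
\end{exs}

\begin{exs}
Let $\mu(x)=-x^3(2+\sin x)$ and $\sigma(x)=x\cos(x^2)$. The drift grows superlinearly, $\mu'$ is unbounded from above, and $\mu$ and $\sigma$ have a common zero. Condition (A) holds for both values of $\gamma$. Condition (B) holds for every $p_0$, since $x\mu(x)\le0$ and $|\sigma(x)|\le|x|$. Theorem~\ref{Thm1} yields the $L_1$-error rates $1/2$ and $1$ for the two cut-off schemes.
\end{exs}

\end{document}
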